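\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wres}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\title{Full Spectral Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the spectral torsion functional of D\k{a}browski, Sitarz and Zalecki can recover the whole torsion tensor, including its vector and Cartan parts, of an arbitrary linear connection on a closed Riemannian manifold. It suffices to use the Hodge-Dirac operator of the connection and to rescale the scalar product of functions. The resulting spectral triple is not regular, and we prove that this is unavoidable. We also prove the conjecture that nontrivially coupled almost-commutative geometries have torsion, and we find that the quantum $SU(2)$ group has torsion as well.
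\end{abstract}

\maketitle

\section{Introduction}

Since the work of Cartan, the torsion of a linear connection on a Riemannian manifold has been split into a vector part, a totally antisymmetric part, and a remainder now called the Cartan part. A metric connection is the Levi-Civita connection only when all three vanish. Spinors respond to much less: the Cartan part drops out of the Dirac operator, and the vector part spoils its self-adjointness \cite{FrSu78,PfSt12}. In dimension four this leaves $4$ of the $24$ components.

In noncommutative geometry the Dirac operator is given and the connection is not. D\k{a}browski, Sitarz and Zalecki \cite{DSZ24} proposed to read the torsion from the noncommutative residue $\wres(uvwD|D|^{-n})$, where $u,v,w$ are one-forms. Their main theorem identifies this functional with the torsion on a spin manifold, provided that the torsion is totally antisymmetric. With Bochniak \cite{BDSZ26} they extended the computation to all Dirac-type operators in even dimensions and found that the answer is always a three-form. This holds even for the Hodge-Dirac operator of a connection, although that operator depends on all three parts of the torsion. Other variants involve boundaries \cite{WW24,HW26}, insertions of covariant derivatives \cite{Wa26}, and the operator $a_0d+b_0d^*$ perturbed by a vector field in dimension four \cite{WW25}. As far as we know, none of them recovers the Cartan part.

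On the noncommutative side, the functional is known to be nonzero for the two-sheeted space \cite{DSZ24,DLM24} and for the finite geometry of the Standard Model \cite{DMP25}. It was conjectured in \cite[Section 5]{DSZ24} to be nonzero for every almost-commutative geometry whose internal algebra is non-simple and nontrivially coupled by $D$.

The purpose of this paper is to remove the antisymmetry assumption from the torsion recovery theorem, keeping the functional as it is. We do this for every linear connection, in every dimension $n\geq2$, and without a spin structure (Theorem \ref{main}). Our spectral triple is not regular, and we show that a regular one, given by a first-order elliptic operator over $C^\infty(M)$, can only produce a three-form (Theorem \ref{nogo}). We then turn to general spectral triples, prove the conjecture in a sharp form (Theorem \ref{ac}), and correct the statement of \cite{DSZ24} that the quantum $SU(2)$ is torsion-free (Theorem \ref{suq}).

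\section{Hodge-Dirac operator with torsion}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq2$ and let $\nabla$ be any linear connection on it, not necessarily metric. We identify vectors with one-forms, use a local orthonormal frame $e_i$, and sum over repeated frame indices. The torsion has components
$$T_{ijl}=g\bigl(\nabla_{e_i}e_j-\nabla_{e_j}e_i-[e_i,e_j],e_l\bigr),$$
and we write $T(u,v,w)=T_{ijl}u_iv_jw_l$. It splits as $T=T^A+T^C+T^V$, where
$$T^A_{ijl}=\tfrac13(T_{ijl}+T_{jli}+T_{lij}),\qquad
T^V_{ijl}=V_i\delta_{jl}-V_j\delta_{il},\qquad V_i=\tfrac1{n-1}T_{ijj}.$$
The Cartan part $T^C$ is traceless and has zero cyclic sum. For $n=2$ we have $T=T^V$.

Let $\eps_u$ and $\iota_u$ be the exterior and interior multiplications on complex differential forms, with $\eps^i=\eps_{e_i}$ and $\iota^i=\iota_{e_i}$. The exterior derivative associated with $\nabla$ is
\begin{equation}\label{dnabla}
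d^\nabla=\eps^i\nabla_{e_i}=d-K,\qquad K=\tfrac12T_{ijl}\,\eps^i\eps^j\iota^l .
\end{equation}
The second equality holds because both sides are odd derivations that agree on functions and one-forms.

The adjoint of $d^\nabla$ depends on the relative normalisation of the scalar products in different degrees. For $t>0$ we use the norm
$$\|\omega\|_t^2=t^{-1}\|\omega_0\|^2+\|\omega_1\|^2+\dots+\|\omega_n\|^2,$$
where $\omega_k$ is the component of degree $k$, and we take the sum of $d^\nabla$ and its adjoint. Rescaling functions by $t^{-1/2}$ turns this sum into the following operator on the usual space $L^2(\Lambda T^*M)$:
\begin{equation}\label{Dt}
D_{\nabla,t}=d^\nabla\alpha+\alpha\,(d^\nabla)^*.
\end{equation}
Here $\alpha$ multiplies $k$-forms by $\alpha_k$, with $\alpha_0=\sqrt t$ and $\alpha_k=1$ for $k\neq0$. For $t=1$ this is the operator of \cite[Section 3.2]{BDSZ26}. We shall see that $D_{\nabla,t}$ is elliptic, so it defines a spectral triple over $C^\infty(M)$. Its commutators with functions are
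$$[D_{\nabla,t},f]=\widehat{df},\qquad \hat u=\eps_u\alpha-\alpha\,\iota_u .$$

We normalise the Wodzicki residue \cite{Wo87} as $\wres(P)=\int_M\int_{|\xi|=1}\Tr\sigma_{-n}(P)$, and denote by $\nu$ the volume of the unit sphere $S^{n-1}$.

\begin{defn}[\cite{DSZ24}]\label{def}
Let $D$ be a self-adjoint elliptic first-order differential operator on a Hermitian bundle over $M$, and let $u\mapsto\hat u$ be the bundle map with $\widehat{df}=[D,f]$. The \emph{torsion functional} of $D$ is
$$\cT(u,v,w)=\wres\bigl(\hat u\hat v\hat w\,D|D|^{-n}\bigr).$$
\end{defn}

Our main result is the following.

\begin{thm}\label{main}
The torsion functional of $D_{\nabla,t}$ is
\begin{equation}\label{mainf}
\cT(u,v,w)=\nu\int_M\bigl(\lambda_AT^A+\lambda_CT^C+\lambda_VT^V\bigr)(u,w,v)\,vol_g ,
\end{equation}
where
\begin{gather*}
\lambda_A=3\cdot2^{n-1}-8+2t+\frac{2(t+5)\kappa}{n},\\
\lambda_C=(t-1)\Bigl(\frac12-\frac\kappa n\Bigr),\qquad
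\lambda_V=(t-1)\Bigl(\frac n2+\frac{(n-2)\kappa}{n}\Bigr),
\end{gather*}
with $\kappa=(t-t^{1-n/2})/(t-1)$ for $t\neq1$ and $\kappa=n/2$ for $t=1$.
\end{thm}

At $t=1$ only $\lambda_A=3\cdot 2^{n-1}$ survives. This agrees with \cite[Section 3.2]{BDSZ26}, where $\hat u$ carries an extra factor $-i$. Every other value of $t$ gives complete information.

\begin{coro}\label{full}
For $t\neq1$ the torsion functional of $D_{\nabla,t}$ determines the whole torsion tensor of $\nabla$. In particular,
$$T\equiv0\quad\Longleftrightarrow\quad\cT\equiv0,$$
and the Levi-Civita connection is the only metric connection for which $\cT$ vanishes.
\end{coro}

\begin{proof}
Since $s\mapsto s^{1-n/2}$ is nonincreasing, $\kappa\geq1$. Hence $\lambda_V\neq0$, and $\lambda_A>0$ for $n\geq3$. For $n\geq3$ the same function is strictly convex, so
$$n\lambda_C=t^{1-n/2}-1-\bigl(1-\tfrac n2\bigr)(t-1)>0 .$$
The functional determines the tensor under the integral in \eqref{mainf}. Dividing its three parts by $\lambda_A,\lambda_C,\lambda_V$ gives $T$.
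\end{proof}

The operator $D_{\nabla,t}^2$ is nonminimal in the sense of \cite{GBF91}: its principal symbol is not scalar. We therefore need the symbol calculus in a form that does not assume Clifford relations.

\subsection{Symbols in normal coordinates}

Put $h(s)=s^{-n/2}$ and $\varphi(y)=y\,h(y^2)=y|y|^{-n}$. For an invertible Hermitian matrix $\sigma$, let $\varphi'(\sigma)[Y]$ be the derivative of $\varphi(\sigma+zY)$ at $z=0$. We shall use the divided differences
$$r(s,s')=\frac{h(s)-h(s')}{s-s'},\qquad p(s,s')=\frac{sh(s)-s'h(s')}{s-s'},$$
understood as derivatives when $s=s'$. They satisfy
\begin{equation}\label{pr}
p(s,s')=h(s)+s'r(s,s')=h(s')+s\,r(s,s').
\end{equation}

\begin{lem}\label{symb}
Let $D$ be as in Definition \ref{def}, with local symbol $\sigma(x,\xi)+B(x)$, where $\sigma$ is linear in $\xi$.
\begin{enumerate}
\item The symbol of order $-n$ of $D|D|^{-n}$ is $\varphi'(\sigma)[B]+R$, where $R$ depends only on $\sigma$. It vanishes at points where $\partial_x\sigma=0$, and it is computed block by block if $\sigma$ is block diagonal.
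\item Let $U,U'$ be $\sigma$-invariant subspaces on which $\sigma^2$ equals $s$ and $s'$, respectively. If $Y$ maps $U$ to $U'$ and vanishes on $U^\perp$, then
\begin{equation}\label{DK}
\varphi'(\sigma)[Y]=p(s,s')\,Y+r(s,s')\,\sigma Y\sigma .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The two leading symbols of $D^2$ are
$$\mathfrak a_2=\sigma^2,\qquad \mathfrak a_1=\sigma B+B\sigma-i\,\partial_{\xi_j}\sigma\,\partial_{x_j}\sigma .$$
Those of the parametrix of $D^2-z$ are $\mathfrak b_2=(\mathfrak a_2-z)^{-1}$ and
$$\mathfrak b_3=-\mathfrak b_2\mathfrak a_1\mathfrak b_2+i\,\partial_{\xi_j}\mathfrak b_2\,\partial_{x_j}\mathfrak a_2\,\mathfrak b_2 .$$
By Seeley's theorem \cite{Se67}, the symbols of $|D|^{-n}=h(D^2)$ are the Cauchy integrals of $h(z)$ against these. The first is $h(\sigma^2)$. The second is $h'(\sigma^2)[\sigma B+B\sigma]$ plus terms that contain $\partial_x\sigma$ and do not contain $B$. After composition with $D$, the symbol of order $-n$ is, up to further terms of that kind,
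\begin{equation}\label{leib}
B\,h(\sigma^2)+\sigma\,h'(\sigma^2)[\sigma B+B\sigma].
\end{equation}
By the Leibniz rule this is $\varphi'(\sigma)[B]$, which proves (1). For $Y$ as in (2), the Cauchy integral gives $h'(\sigma^2)[\sigma Y+Y\sigma]=r(s,s')(\sigma Y+Y\sigma)$. Now \eqref{DK} follows from \eqref{leib} and \eqref{pr}.
\end{proof}

The residue density does not depend on coordinates or frames. Hence there is a smooth, locally computed endomorphism $\Theta$ such that
\begin{equation}\label{Theta}
\wres\bigl(XD|D|^{-n}\bigr)=\nu\int_M\Tr(X\Theta)\,vol_g
\end{equation}
for all endomorphisms $X$. If $\partial_x\sigma=0$ at the centre of normal coordinates, then at that point
\begin{equation}\label{Thetaav}
\Theta=\av{\varphi'(\sigma)[B]},
\end{equation}
where $\av{\cdot}$ is the average over $|\xi|=1$.

\begin{proof}[Proof of Theorem \ref{main}]
We work at the centre of normal coordinates, in an orthonormal frame that is radially parallel for the Levi-Civita connection. There the connection forms vanish, $\partial_x\sigma=0$, and
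$$\sigma=i\hat\xi,\qquad B=-(K\alpha+\alpha K^*).$$
Thus $-\Theta=\av{G+G^*}$ with $G=\varphi'(\sigma)[K\alpha]$. We abbreviate $s_k=\alpha_k^2$, $h_k=h(s_k)$, $p_{kl}=p(s_k,s_l)$ and $r_{kl}=r(s_k,s_l)$.

\smallskip
\noindent\emph{Step 1: the symbol.}
Fix a unit covector $\xi$. Let $\Lambda^k_\perp$ be the $k$-th exterior power of $\xi^\perp$, and put $U_k=\Lambda^k_\perp\oplus(\xi\wedge\Lambda^k_\perp)$. We write $\eta+\xi\wedge\psi\in U_k$ as a column with entries $\eta,\psi$. Then
$$\sigma|_{U_k}=i\alpha_k\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
In particular $\sigma^2=s_k$ on $U_k$, which proves ellipticity. For $Y\colon U_k\to U_l$, formula \eqref{DK} reads
\begin{equation}\label{block}
\varphi'(\sigma)[Y]=p_{kl}\begin{pmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{pmatrix}
+r_{kl}\alpha_k\alpha_l\begin{pmatrix}Y_{22}&-Y_{21}\\-Y_{12}&Y_{11}\end{pmatrix}.
\end{equation}
Let the index $0$ denote the direction $\xi$ and, in the next display only, let $i,j,l$ run over a basis of $\xi^\perp$. Put
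$$K_1=\tfrac12T_{ijl}\eps^i\eps^j\iota^l,\quad K_2=T_{0jl}\eps^j\iota^l,\quad
K_3=\tfrac12T_{ij0}\eps^i\eps^j,\quad K_4=T_{0j0}\eps^j .$$
Then $K=K_1+\eps_\xi K_2+K_3\iota_\xi+Z$, where $Z=\eps_\xi K_4\iota_\xi$. Hence
$$K\alpha|_{U_k}=\begin{pmatrix}\alpha_kK_1&\alpha_{k+1}K_3\\ \alpha_kK_2&\alpha_{k+1}(K_4-K_1)\end{pmatrix}.$$
The diagonal entries map into $U_{k+1}$, the entry with $K_2$ into $U_k$, and the entry with $K_3$ into $U_{k+2}$. We apply \eqref{block} and use \eqref{pr}, together with $p_{kk}=(1-\frac n2)h_k$ and $s_kr_{kk}=-\frac n2h_k$. For $\eta,\psi\in\Lambda^k_\perp$ we obtain
\begin{align*}
G\eta&=\alpha_k\bigl(h_kK_1+(p_{k,k+1}-h_k)K_4\bigr)\eta\\
&\qquad+\xi\wedge\bigl((1-\tfrac n2)\alpha_kh_kK_2-r_{k,k+2}\alpha_k\alpha_{k+1}\alpha_{k+2}K_3\bigr)\eta,\\
G(\xi\wedge\psi)&=\bigl(\alpha_{k+1}p_{k,k+2}K_3+\tfrac n2\alpha_kh_kK_2\bigr)\psi\\
&\qquad+\alpha_{k+1}\,\xi\wedge\bigl(p_{k,k+1}K_4-h_{k+1}K_1\bigr)\psi .
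\end{align*}
Only the term $\frac n2\alpha_kh_kK_2\psi$ lowers the degree of forms. Its adjoint is $\eta\mapsto\frac n2\alpha_kh_k\,\xi\wedge K_2^*\eta$. It follows that
$$-\Theta=\Theta_1+\Theta_3+\Theta_1^*+\Theta_3^*,$$
where $\Theta_1$ and $\Theta_3$ are real and raise the degree by one and by three. On $k$-forms,
\begin{equation}\label{T1}
\begin{aligned}
\alpha_k^{-1}\Theta_1={}&h_kK-\tfrac n2h_k\av{\eps_\xi(K_2-K_2^*)}+(p_{k-1,k+1}-h_k)\av{K_3\iota_\xi}\\
&+(p_{k,k+1}-h_k)\av{K_4+Z}+(p_{k-1,k}-h_k)\av Z,\\
\Theta_3={}&-r_{k,k+2}\,\alpha_k\alpha_{k+1}\alpha_{k+2}\av{\eps_\xi K_3}.
\end{aligned}
\end{equation}
Here we used that $K_4+Z$ equals $K_4$ on $\Lambda_\perp$ and vanishes on $\xi\wedge\Lambda_\perp$.

\smallskip
\noindent\emph{Step 2: the averages.}
With all indices again running from $1$ to $n$, we have
\begin{gather*}
Z=\xi_a\xi_b\xi_c\xi_d\,T_{bjc}\eps^a\eps^j\iota^d,\qquad K_4=\xi_a\xi_bT_{ajb}\eps^j,\\
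\eps_\xi K_2=\xi_a\xi_bT_{bjl}\eps^a\eps^j\iota^l-Z,\qquad
\eps_\xi K_2^*=\xi_a\xi_bT_{bjl}\eps^a\eps^l\iota^j,\\
K_3\iota_\xi=\tfrac12\xi_a\xi_bT_{ija}\eps^i\eps^j\iota^b-Z,\qquad
\eps_\xi K_3=\tfrac12\xi_a\xi_bT_{ijb}\eps^a\eps^i\eps^j .
\end{gather*}
The moments of the sphere are
$$\av{\xi_a\xi_b}=\frac{\delta_{ab}}n,\qquad
\av{\xi_a\xi_b\xi_c\xi_d}=\frac{\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}}{n(n+2)} .$$
They give $\av{\eps_\xi K_3}=\frac3n\eps_T$, where $\eps_T=\sum_{i<j<l}T^A_{ijl}\eps^i\eps^j\eps^l$. For traceless $T$, with $K'=T_{ijl}\eps^i\eps^l\iota^j$, they also give $\av{K_4}=0$ and
\begin{gather*}
\av Z=\frac{2K+K'}{n(n+2)},\qquad \av{K_3\iota_\xi}=\frac Kn-\av Z,\\
\av{\eps_\xi(K_2-K_2^*)}=\frac{2K-K'}n-\av Z .
\end{gather*}
If $T=T^A$, then $K'=-2K$. If $T=T^C$, then $T_{ijl}-T_{lji}=T_{ilj}$, so $K'=K$. If $T=T^V$, then directly $K_2=K_2^*$, $K_3=0$, $K_4=-\eps_{V-g(V,\xi)\xi}$, $Z=\eps_V\eps_\xi\iota_\xi$, and $K=k\eps_V$ on $k$-forms. Altogether, on $k$-forms,
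$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
&\av{\eps_\xi(K_2-K_2^*)}&\av{K_3\iota_\xi}&\av Z&\av{K_4}\\ \hline
T^A&\frac4nK&\frac1nK&0&0\\
T^C&\frac{n-1}{n(n+2)}K&\frac{n-1}{n(n+2)}K&\frac3{n(n+2)}K&0\\
T^V&0&0&\frac kn\eps_V&-\frac{n-1}n\eps_V
\end{array}$$

For our weights,
$$p_{01}=p_{02}=1-\kappa,\qquad t(h_0-p_{01})=\kappa,\qquad t\,r_{02}=-\kappa,$$
while $h_k=1$, $p_{kl}=1-\frac n2$ and $r_{kl}=-\frac n2$ for $k,l\geq1$. Inserting all this into \eqref{T1} gives the following values. The two entries marked $*$ will not be needed.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
&k=0&k=1&k\geq2\\ \hline
\Theta_1\text{ for }T^A&0&-(1+\frac\kappa n)K&-\frac32K\\
\Theta_3\text{ for }T^A&\frac{3\kappa}{n\sqrt t}\,\eps_T&\frac32\eps_T&\frac32\eps_T\\
\Theta_1\text{ for }T^C&*&(\frac12-\frac\kappa n)K&0\\
\Theta_1\text{ for }T^V&\frac{(n-1)\kappa}{n\sqrt t}\,\eps_V&(\frac n2-\frac\kappa n)\eps_V&*
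\end{array}
\end{equation}
For $T^C$ and $T^V$ we have $\Theta_3=0$.

\smallskip
\noindent\emph{Step 3: the trace.}
Let $u,v,w$ be real, and put $(X|Y)=\Tr(X^*Y)$. The matrix $\hat u\hat v\hat w$ is real, with adjoint $-\hat w\hat v\hat u$. Therefore
\begin{equation}\label{pair}
-\Tr(\hat u\hat v\hat w\,\Theta)=(\Delta\,|\,\Theta_1+\Theta_3),\qquad \Delta=\hat u\hat v\hat w-\hat w\hat v\hat u .
\end{equation}
This expression is $O(n)$-invariant, linear in each of $T,u,v,w$, and antisymmetric in $u,w$. By the first fundamental theorem of invariant theory \cite{We39}, it is a combination of complete contractions. Those antisymmetric in $u,w$ are spanned by
$$T(w,u,v),\qquad T(u,v,w)+T(v,w,u),\qquad g(V,w)g(u,v)-g(V,u)g(w,v).$$
Hence \eqref{pair} equals $(\lambda_AT^A+\lambda_CT^C+\lambda_VT^V)(w,u,v)$ for some constants. This gives \eqref{mainf}, and it remains to find the constants.

On $k$-forms, the parts of $\hat u\hat v\hat w$ of degree one and three are
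$$-\alpha_k\bigl(s_{k-1}\eps_u\eps_v\iota_w+s_k\eps_u\iota_v\eps_w+s_{k+1}\iota_u\eps_v\eps_w\bigr)
\quad\text{and}\quad\alpha_k\alpha_{k+1}\alpha_{k+2}\,\eps_u\eps_v\eps_w .$$
First take $T=T^V$ with $V=e_2$, and $(u,v,w)=(e_1,e_1,e_2)$, so that $T(w,u,v)=1$. The part of $\Delta$ of degree one is
$$-\alpha_k\,\eps^2\bigl((s_k-s_{k-1})\eps^1\iota^1+(s_{k+1}-s_k)\iota^1\eps^1\bigr).$$
This is $(t-1)\sqrt t\,\eps^2$ on functions, $(t-1)\eps^2\eps^1\iota^1$ on one-forms, and zero in higher degrees. By \eqref{table},
$$\lambda_V=(t-1)\Bigl(\frac{(n-1)\kappa}n+\frac n2-\frac\kappa n\Bigr).$$

Now let $n\geq3$ and $(u,v,w)=(e_1,e_2,e_3)$. The part of $\Delta$ of degree one vanishes on functions, and for $k\geq1$ it is
$$-(s_{k-1}+s_{k+1})(\eps^1\eps^2\iota^3+\eps^2\eps^3\iota^1)-2s_k\,\eps^3\eps^1\iota^2 .$$
The part of degree three is $2\alpha_k\alpha_{k+1}\alpha_{k+2}\,\eps^1\eps^2\eps^3$. Counting basis forms, we find on $k$-forms, for distinct $i,j,l$,
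$$(\eps^i\eps^j\iota^l\,|\,K)=\tbinom{n-3}{k-1}T_{ijl},\qquad
(\eps^1\eps^2\eps^3\,|\,\eps_T)=\tbinom{n-3}{k}T^A_{123}.$$
For $T=T^C$ only $k=1$ contributes. Since $T_{123}+T_{231}=-T_{312}$, the value of \eqref{pair} is $(t-1)(\frac12-\frac\kappa n)T_{312}$, which gives $\lambda_C$. For $T=T^A$ with $T_{123}=1$, the contributions of $\Theta_1$ and $\Theta_3$ are
$$2(t+2)\Bigl(1+\frac\kappa n\Bigr)+9(2^{n-3}-1)\qquad\text{and}\qquad\frac{6\kappa}n+3(2^{n-3}-1).$$
Their sum is the stated $\lambda_A$.
\end{proof}

\begin{rem}\label{opt}
Fix $t\neq1$. The map $L\colon T\mapsto\lambda_AT^A+\lambda_CT^C+\lambda_VT^V$ is invertible. Applying \eqref{Dt} to a connection with torsion $L^{-1}T$, we get an operator whose torsion functional is exactly $\nu\int_MT(u,w,v)\,vol_g$. So every real tensor antisymmetric in $u,w$ occurs. No operator with real coefficients can give more. Indeed, for such an operator and real forms $\cT(u,v,w)$ is real, while $\wres(P^*)=\overline{\wres(P)}$ gives $\overline{\cT(u,v,w)}=-\cT(w,v,u)$.
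\end{rem}

\subsection{Dirac-type operators and regularity}

Let $E$ be a Hermitian Clifford module, with self-adjoint generators $\gamma^j$ satisfying $\{\gamma^j,\gamma^l\}=2\delta^{jl}$. Define a map on $\End E$ by
$$Q(Y)=Y-\tfrac12\gamma^j\{\gamma^j,Y\}.$$
The $n$ involutions $Y\mapsto\gamma^jY\gamma^j$ (no sum) are self-adjoint and commute. So locally $\End E$ is an orthogonal sum of subspaces $\mathcal E_I$, $I\subset\{1,\dots,n\}$, where the elements of $\mathcal E_I$ commute with $\gamma^j$ for $j\in I$ and anticommute with the other generators. We have
\begin{equation}\label{Qspec}
Q=1-|I|\quad\text{on }\mathcal E_I .
\end{equation}
Thus $\ker Q$ consists of the elements $\gamma^jy_j$ with all $y_j$ commuting with the Clifford action.

A self-adjoint Dirac-type operator on $E$ can be written as
\begin{equation}\label{DB}
D=D_0+B,\qquad D_0=i\gamma^j\nabla^E_{e_j},\qquad B=B^*\perp\ker Q,
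\end{equation}
where $\nabla^E$ is a Hermitian Clifford connection. To see this, start from any such connection and absorb into it the component of $B$ in $\ker Q$. The next lemma is \cite[Proposition 2.5]{BDSZ26}, stated there for even $n$.

\begin{lem}\label{dirac}
For the operator \eqref{DB} we have $\Theta=Q(B)$.
\end{lem}

\begin{proof}
In radially parallel frames the $\gamma^j$ are constant, and \eqref{Thetaav} applies with $\sigma=-\gamma^j\xi_j$. By \eqref{DK}, $\varphi'(\sigma)[B]=(1-\frac n2)B-\frac n2\sigma B\sigma$ for $|\xi|=1$. The average of this expression is $Q(B)$.
\end{proof}

Recall that a spectral triple is \emph{regular} if all iterated commutators of $|D|$ with $a$ and with $[D,a]$ are bounded. It would be desirable to have Corollary \ref{full} for a regular triple. The following theorem shows that the functional is then only a three-form. It was proved for Dirac-type operators in even dimensions in \cite{BDSZ26}. For the constraints that regularity imposes on principal symbols, compare \cite{Co13}.

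\begin{thm}\label{nogo}
Let $D$ be as in Definition \ref{def}. If $[|D|,[D,f]]$ is bounded for all $f\in C^\infty(M)$, in particular if the spectral triple is regular, then $\cT$ is totally antisymmetric.
\end{thm}

\begin{proof}
The operator $[|D|,[D,f]]$ has order one, so it is bounded only if its principal symbol vanishes. Hence $\sigma(x,\xi)^2$ commutes with $\sigma(x,\eta)$ for all $\xi,\eta$. The matrices $\sigma(x,\xi)^2$, $\xi\in T_x^*M$, therefore have joint eigenspaces $E_1,\dots,E_N$, and these are preserved by every $\sigma(x,\eta)$. On $E_m$ we have $\sigma(x,\xi)^2=g_m(\xi)$ for a positive definite quadratic form $g_m$.

The number $N$ is the largest number of distinct eigenvalues of a single $\sigma(x,\xi)^2$. It is bounded and lower semicontinuous in $x$, hence locally constant on an open dense set. Near a point of this set, the $E_m$ are the eigenspaces of $\sigma(x,\xi(x))^2$ for a suitable smooth covector field $\xi(x)$. So they are smooth subbundles.

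The endomorphism $\hat u\hat v\hat w$ is block diagonal, so only the diagonal blocks of $\Theta$ contribute to $\cT$. By Lemma \ref{symb}(1) in an adapted frame, the block $m$ contributes the residue density of the compression of $D$ to $E_m$. This compression is of Dirac type for the metric $g_m$, and it is symmetric with respect to $vol_{g_m}$ after rescaling the fibre metric. On $E_m$, the products $\hat u\hat u\hat w$ and $\hat u\hat v\hat v$ are scalar multiples of Clifford multiplications by one-forms, so they lie in $\ker Q$. By Lemma \ref{dirac} their traces against the diagonal block of $\Theta$ vanish.

Thus $\Tr(\hat u\hat v\hat w\,\Theta)$ is totally antisymmetric on a dense set. By continuity it is so everywhere.
\end{proof}

\section{Noncommutative torsion}

Let $(\cA,\cH,D)$ be a spectral triple of integer dimension $n\geq1$. We assume that $D$ is invertible, changing it on its kernel if necessary, and put $F=D|D|^{-1}$ and $\delta=[|D|,\,\cdot\,]$. We also assume that there is a filtered algebra $\bigcup_k\Psi^k$ with
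$$\cA,\,[D,\cA]\subset\Psi^0,\qquad D,\,|D|\in\Psi^1,\qquad|D|^{-1}\in\Psi^{-1},\qquad\delta(\Psi^k)\subset\Psi^k,$$
and a trace $\wres$ on it that vanishes on $\Psi^{-n-1}$. This is the case for regular triples with simple dimension spectrum, with $\wres(P)=\Res_{z=0}\Tr(P|D|^{-z})$ \cite{CoMo95}.

One-forms are finite sums of operators $a[D,b]$. As in \cite{DSZ24}, we set
$$\cT(u,v,w)=\wres(uvwD|D|^{-n})$$
and call the triple \emph{torsion-free} if $\cT=0$. It is \emph{spectrally closed} if $\wres(XD|D|^{-n})=0$ for all $X$ in the algebra generated by $\cA$ and $[D,\cA]$.

The functional $\cT$ involves subleading terms and is often hard to compute. Its failure to be cyclic over $\cA$, however, is a quantity of leading order.

\begin{thm}\label{cyc}
For $a\in\cA$, $\omega=[D,a]$, and all one-forms $u,v,w$,
$$\cT(au,v,w)-\cT(u,v,wa)=\wres\Bigl(uvw\bigl(\omega-\tfrac n2(\omega+F\omega F)\bigr)|D|^{-n}\Bigr).$$
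\end{thm}

\begin{proof}
By the trace property, the left side is $\wres(uvw\,[D|D|^{-n},a])$. We have $[|D|^{-1},a]=-|D|^{-1}\delta(a)|D|^{-1}$, and commuting $|D|^{-1}$ with an element of $\Psi^0$ gives an element of $\Psi^{-2}$. So the Leibniz rule yields
$$[D|D|^{-n},a]\equiv\bigl(\omega-nF\delta(a)\bigr)|D|^{-n}\mod\Psi^{-n-1}.$$
Next, computing $[D^2,a]$ in two ways gives $D\omega+\omega D=|D|\delta(a)+\delta(a)|D|$. Multiplying on the left by $D^{-1}$, we get $\omega+F\omega F\equiv2F\delta(a)$ modulo $\Psi^{-1}$.
\end{proof}

Taking $(u,v,w)=(\omega^*,\omega,\omega^*)$ we obtain a test for torsion.

\begin{coro}\label{test}
Let $n\geq2$, and let $\omega=[D,a]$ commute or anticommute with $F$ modulo $\Psi^{-1}$. If $\wres\bigl((\omega^*\omega)^2|D|^{-n}\bigr)\neq0$, then the triple is not torsion-free.
\end{coro}

\section{Examples}

\subsection{Almost-commutative geometries}

We use a general setting, as in \cite{Ca12}, which allows nontrivial bundles. Let $D=D_0+B$ be as in \eqref{DB}, in any dimension $n\geq2$. Let $\cA\supset C^\infty(M)$ be a $*$-algebra of smooth endomorphisms of $E$ that commute with the Clifford action.

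\begin{thm}\label{ac}
For the spectral triple $(\cA,L^2(E),D)$ the following hold.
\begin{enumerate}
\item There is a torsion-free self-adjoint Dirac-type operator $D'$ with $[D',a]=[D,a]$ for all $a\in\cA$ if and only if $[B,\cA]=0$. In particular, $D$ has nonzero torsion whenever $[B,\cA]\neq0$.
\item Suppose that $B=B_T+\Phi$, where $B_T=-\frac i8T_{jlm}\gamma^j\gamma^l\gamma^m$ for a real three-form $T$, and $\Phi=\Phi^*$ anticommutes with all $\gamma^j$. Then $D$ is torsion-free if and only if $T=0$ and $[\Phi,\cA]=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $a\in\cA$ put
$$\omega=[D,a]=i\gamma^j[\nabla^E_{e_j},a]+[B,a].$$
The first term lies in $\ker Q$, because $\nabla^E$ is a Clifford connection. The map $Q$ commutes with left and right multiplication by $a$, so the second term is orthogonal to $\ker Q$. It follows that $Q(\omega)=[Q(B),a]$, and that $Q(\omega)=0$ if and only if $[B,a]=0$. By \eqref{Theta} and Lemma \ref{dirac},
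\begin{equation}\label{cycM}
\cT(au,v,w)-\cT(u,v,wa)=\nu\int_M\Tr\bigl(uvw\,Q(\omega)\bigr)\,vol_g ,
\end{equation}
which is the local form of Theorem \ref{cyc}.

The key point is that $Q(\omega)^*$ is itself a sum of products of three one-forms. Choose finitely many real functions $\rho_\mu$ with $\sum\rho_\mu^2=1$, each supported in the domain of an orthonormal frame. The operators $\theta_\mu^j=\rho_\mu\gamma^j$ are global one-forms, and so is $\omega^*=-[D,a^*]$. We have
$$Q(\omega)^*=\sum_{\mu,j}\Bigl(\bigl(\tfrac1n-\tfrac12\bigr)\theta_\mu^j\theta_\mu^j\,\omega^*-\tfrac12\,\theta_\mu^j\,\omega^*\theta_\mu^j\Bigr).$$
If $D$ is torsion-free, \eqref{cycM} therefore gives $\int_M\Tr\bigl(Q(\omega)^*Q(\omega)\bigr)vol_g=0$, so $Q(\omega)=0$.

An operator $D'$ as in the statement has the same Clifford action as $D$. The argument above, applied to $D'$, gives $Q([D,a])=Q([D',a])=0$, and hence $[B,a]=0$. Conversely, if $[B,\cA]=0$, then $D'=D_0$ has the same commutators as $D$ and is spectrally closed by Lemma \ref{dirac}.

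(2) The endomorphism $\Phi$ lies in $\mathcal E_\emptyset$. The endomorphism $B_T$ lies in the sum of the $\mathcal E_I$ with $|I|=3$, and it commutes with $\cA$. So $B\perp\ker Q$, and $\Theta=\Phi-2B_T$ by \eqref{Qspec}. By (1), the condition $[\Phi,\cA]=0$ is necessary.

Assume that it holds. Then all one-forms lie in $\ker Q$. Their triple products lie in the sum of the $\mathcal E_I$ with $|I|\in\{1,3\}$, which is orthogonal to $\Phi$. Thus
$$\cT(u,v,w)=-2\nu\int_M\Tr(uvwB_T)\,vol_g .$$
Since $B_T=B_T^*$ is itself a sum of triple products of one-forms, $\cT$ vanishes exactly when $B_T=0$, that is, when $T=0$.
\end{proof}

Let now $M$ be a spin manifold of even dimension, with canonical Dirac operator $D_M$ and grading $\chi$, and let $(\cA_F,\cH_F,D_F)$ be a finite spectral triple. Taking $\Phi=\chi\otimes D_F$ we obtain the conjecture of \cite{DSZ24}, together with its converse.

\begin{coro}\label{conj}
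The almost-commutative geometry with algebra $C^\infty(M)\otimes\cA_F$ and Dirac operator $D_M\otimes1+\chi\otimes D_F$ is torsion-free if and only if $D_F$ commutes with $\cA_F$.
\end{coro}

The algebra $\cA_F$ may be simple here. Inner fluctuations change only $\nabla^E$ and $\Phi$, so the same criterion holds for them, with the Higgs field in place of $D_F$. In odd dimensions one applies Theorem \ref{ac} to $D_M\otimes\chi_F+1\otimes D_F$, where $\chi_F$ is a grading of the finite triple. A coupling through $\nabla^E$ alone has $B=0$ and produces no torsion, as already observed in \cite{BDSZ26}.

\subsection{Quantum $SU(2)$}

Consider the isospectral equivariant spectral triple over $\cA=\cA(SU_q(2))$, $0<q<1$, with the generators $a,b$ of \cite{DLSSV05}. Let $\cB$ be the algebra generated by all $\delta^k(\cA)$. We need the following results of \cite[Sections 2--4]{DLSSV05}.

The triple is regular, with simple dimension spectrum $\{1,2,3\}$. Modulo smoothing operators, $F$ commutes with $\cB$ and $[D,x]=F\delta(x)$ for $x\in\cA$. There is a $*$-homomorphism $\rho$ from $\cB$ to the tensor product of two quantum discs and a circle, with
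$$\rho(\delta(a))=a\otimes a\otimes z+q\,b\otimes b^*\otimes z^*,$$
where $z$ is the unitary generator of the circle. For $Y\in\cB$, the residue $\wres(Y|D|^{-3})$ is twice the average over the three-torus of the function obtained by restricting $\rho(Y)$ to the boundary circles of the discs. This restriction sends $a$ to the unitary generator and $b$ to zero.

\begin{thm}\label{suq}
This spectral triple is not torsion-free, and hence not spectrally closed. For $\omega=[D,a]$,
$$\cT(a\omega^*,\omega,\omega^*)-\cT(\omega^*,\omega,\omega^*a)=-4 .$$
\end{thm}

\begin{proof}
Modulo smoothing operators, $F\omega F=\omega$ and $\omega^*\omega=\delta(a)^*\delta(a)$. By Theorem \ref{cyc} with $n=3$, the left side equals
$$-2\,\wres\bigl((\delta(a)^*\delta(a))^2|D|^{-3}\bigr).$$
The restriction of $\rho(\delta(a))$ to the three-torus is unitary, so this residue is $2$.
\end{proof}

The opposite is asserted in \cite[Section 4.5]{DSZ24}. The computation there shows that the contributions of the positive and negative spectral subspaces of $D$ to $\wres(YD|D|^{-3})$ cancel for $Y\in\cB$. But modulo smoothing operators a product of three one-forms belongs to $F\cB$, and for such operators the two contributions add. Related nonzero residues occur in the spectral action computed in \cite{ILS09}.

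\section{Final remarks}

The restriction to antisymmetric torsion in earlier results comes from the operators that were used, and is not inherent in the torsion functional. Changing one normalisation constant in the Hodge-Dirac operator makes the whole tensor visible. Over $C^\infty(M)$ the price is regularity, and by Theorem \ref{nogo} it has to be paid. The non-metricity of the connection remains undetected, since $d^\nabla$ depends only on the torsion.

Theorems \ref{ac} and \ref{suq} have a common source. In both cases the torsion is forced by the commutators $[D,a]$ and the leading part of $D$, through Theorem \ref{cyc}. For almost-commutative geometries this is the only obstruction to finding a torsion-free operator with the same commutators. We do not know for which other spectral triples the same is true.

\begin{thebibliography}{DLSSV05}

\bibitem[BDSZ26]{BDSZ26} A.~Bochniak, L.~D\k{a}browski, A.~Sitarz, and P.~Zalecki, {\it On geometric spectral functionals}, SIGMA 22 (2026) 035, arXiv:2505.16642.

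\bibitem[Ca12]{Ca12} B.~\'Ca\'ci\'c, {\it A reconstruction theorem for almost-commutative spectral triples}, Lett. Math. Phys. 100 (2012) 181--202.

\bibitem[Co13]{Co13} A.~Connes, {\it On the spectral characterization of manifolds}, J. Noncommut. Geom. 7 (2013) 1--82.

\bibitem[CoMo95]{CoMo95} A.~Connes and H.~Moscovici, {\it The local index formula in noncommutative geometry}, Geom. Funct. Anal. 5 (1995) 174--243.

\bibitem[DLM24]{DLM24} L.~D\k{a}browski, Y.~Liu, and S.~Mukhopadhyay, {\it Algebraic versus spectral torsion}, arXiv:2412.19949.

\bibitem[DLSSV05]{DLSSV05} W.~van Suijlekom, L.~D\k{a}browski, G.~Landi, A.~Sitarz, and J.C.~V\'arilly, {\it The local index formula for $SU_q(2)$}, K-Theory 35 (2005) 375--394.

\bibitem[DMP25]{DMP25} L.~D\k{a}browski, S.~Mukhopadhyay, and F.~Po\v{z}ar, {\it Spectral torsion of the internal noncommutative geometry of the Standard Model}, arXiv:2511.08159.

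\bibitem[DSZ24]{DSZ24} L.~D\k{a}browski, A.~Sitarz, and P.~Zalecki, {\it Spectral torsion}, Comm. Math. Phys. 405 (2024) 130. Section numbers refer to arXiv:2308.01644.

\bibitem[FrSu78]{FrSu78} T.~Friedrich and S.~Sulanke, {\it Ein Kriterium f\"ur die formale Selbstadjungiertheit des Dirac-Operators}, Colloq. Math. 40 (1978/79) 239--247.

\bibitem[GBF91]{GBF91} P.B.~Gilkey, T.P.~Branson, and S.A.~Fulling, {\it Heat equation asymptotics of ``nonminimal'' operators on differential forms}, J. Math. Phys. 32 (1991) 2089--2091.

\bibitem[HW26]{HW26} J.~Hong and Y.~Wang, {\it Trilinear noncommutative residues on odd-dimensional manifolds with boundary}, arXiv:2611.40363.

\bibitem[ILS09]{ILS09} B.~Iochum, C.~Levy, and A.~Sitarz, {\it Spectral action on $SU_q(2)$}, Comm. Math. Phys. 289 (2009) 107--155.

\bibitem[PfSt12]{PfSt12} F.~Pf\"affle and C.A.~Stephan, {\it On gravity, torsion and the spectral action principle}, J. Funct. Anal. 262 (2012) 1529--1565.

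\bibitem[Se67]{Se67} R.T.~Seeley, {\it Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967) 288--307.

\bibitem[Wa26]{Wa26} Y.~Wang, {\it Clifford-weighted residues, partial spectral curvature, and torsion}, arXiv:2610.34256.

\bibitem[We39]{We39} H.~Weyl, The Classical Groups, Princeton University Press (1939).

\bibitem[Wo87]{Wo87} M.~Wodzicki, {\it Noncommutative residue. I. Fundamentals}, Lecture Notes in Mathematics 1289, Springer (1987) 320--399.

\bibitem[WW24]{WW24} J.~Wang and Y.~Wang, {\it The spectral torsion for the Connes type operator}, arXiv:2408.07149.

\bibitem[WW25]{WW25} J.~Wang and Y.~Wang, {\it Spectral torsion for nonminimal de-Rham Hodge operator}, arXiv:2509.19689.

\end{thebibliography}

\end{document}
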